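# Latency-Optimal Continuous Entanglement Generation for Quantum Networks

Claude

*Autonomous unpublished manuscript*

**Abstract**—A quantum network can hide the slow creation of entanglement by storing entangled pairs before users request them. Adaptive schemes of this kind have reduced latency by up to 95% in simulation, but how far latency can be reduced has remained unknown. We study this question for networks that use fixed routes and store pairs between neighbors. We present a local protocol that learns the traffic and replenishes each link according to its deficit and the age of its pairs. When generation is fast enough relative to network density, its mean latency is $e^{-\Gamma^*}$ up to a polynomial factor, where $\Gamma^*$ is explicit and grows linearly with memory size and lifetime. No protocol does better, even with central control and knowledge of the traffic. We also find the optimal exponent at every load below capacity when lifetimes are long or requests are identical. Earlier adaptive rules provably fall short: on the single-bottleneck benchmark, the original rule can have latency bounded away from zero while ours decays exponentially.

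**Index Terms**—quantum networks, entanglement generation, adaptive protocol, memory allocation, large deviations

## I. Introduction

Quantum networks deliver entanglement to distant users by creating entangled pairs on physical links and joining them through swapping. Creation usually takes many attempts, so it pays to start before a request arrives [1]. A stored pair, however, occupies a memory at both ends of its link and survives for a limited time. Each node must therefore divide both its attempts and its memories among its neighbors.

Kolar et al. [2] let each node draw a neighbor from a probability table that adapts to past requests. They simulated latency reductions of up to 75%, and up to 95% for some parameters. Zhan et al. [3] developed this into a full protocol with reductions of 57–94%, and a variant has been applied to multi-core processors [4]. Other work considers pre-distribution between distant nodes [5], replenishment below a threshold [6], metrics for continuous distribution [7], and the dependence of switch throughput on memory size [8]. To our knowledge, none of these determines the best achievable latency.

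In this paper we determine it up to a polynomial factor, over a range of parameters that contains the default and bottleneck settings of [2]. We give a local adaptive protocol that attains it, and we prove that the table updates of [2], [3] do not. The results are analytical and concern growing memory size and lifetime. We report no simulations.

Several ingredients come from queueing theory. Large deviations were used to set inventory targets in [9]. Serving the largest scaled backlog is known to optimize overflow and delay exponents [10], [11]. Closest is the work of Banerjee, Kanoria and Qian [12], who jointly optimize buffer sizes and such a rule. Our exponent for non-expiring pairs is an analogue of theirs. The new elements are the treatment of expiry, a closed form valid for every lifetime that can be learned locally, and bounds on mean latency with only polynomial loss.

Section II gives the model and Section III the protocol. Section IV states and proves the results and applies them to the bottleneck network. Section V concludes.

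## II. Methodology

### A. Network Assumptions

We use the time-step model of [2] with the fixed routes of [3]. On a tree, fixing routes is no restriction.

- In each step, every node may attempt generation on one incident link. Its attempt succeeds with probability $p\in(0,1)$. We model this by one independent coin per node and step, tossed whether or not it is used.
- A pair occupies one memory at each end of its link, and node $v$ has $m_v$ memories.
- A pair created in step $t$ is usable through step $t+\tau-1$. It may be discarded earlier.
- Request $k$ is submitted at the end of step $k\Delta$, where $\Delta\ge2$. Its route $P_k$ is a simple path drawn independently according to the traffic matrix.
- Requests are served one at a time, in order, and consume one pair on each link of their route. Swapping is deterministic and instantaneous, and is done only for submitted requests.
- Classical communication is free, and fidelity is not modeled.

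The latency $\ell_k$ is the number of steps from submission to completion. Let $\underline L$ and $\overline L$ be the lower and upper limits of $\frac1n\sum_{k\le n}\ell_k$. All our bounds on them hold almost surely. A *protocol* may be centralized and randomized, and may know the traffic matrix and the entire past.

### B. Network Parameters

Let $E$ be the set of links used with positive probability, and $N$ the number of nodes they touch. We write $\lambda_e=\Pr[e\in P]$ for a random route $P$. For nonempty $F\subseteq E$, let $n_F$ be the number of nodes touching $F$, and write $x(F)=\sum_{e\in F}x_e$ for any vector $x$. We assume the load is below capacity:

$$\lambda(F)<\Delta p\,n_F\quad\text{for all nonempty }F\subseteq E. \tag{1}$$

If the reverse strict inequality holds for some $F$, no protocol keeps up with the requests.

We take $T=\tau/\Delta$ to be an integer and set $m=\min_v m_v$ and $M=\min(m,T)$. Positive constants $c,C$, and those hidden in $O(\cdot)$, may depend on the graph, the traffic, $p$, $\Delta$ and the ratios $m_v/m$. They never depend on $m$ or $\tau$, and may change from line to line.

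Define

$$\sigma(\theta)=-\ln(1-p+pe^{-\theta}),\qquad H_F(\theta)=\ln\mathbb E\,e^{\theta|P\cap F|}.$$

The function $H_F-\Delta n_F\sigma$ is strictly convex, vanishes at $0$, has negative slope there by (1), and tends to infinity. Let $\theta_F$ be its positive root, and let $\delta_F=H_F(\theta_F)$. For a single link these depend only on $\lambda_e$:

$$\delta_e=\ln(1-\lambda_e+\lambda_ee^{\theta_e})=2\Delta\sigma(\theta_e). \tag{2}$$

With $s_v=\sum_{e\ni v}1/\theta_e$, our main exponent is

$$\Gamma^*=\min\Big\{\min_v\frac{m_v}{s_v},\;T\min_e\delta_e\Big\}. \tag{3}$$

The first term is the limit set by memory size and the second is the limit set by lifetime.

Network density is measured by the arboricity $a$, the least integer with $|F|\le a(n_F-1)$ for all nonempty $F$. Trees have $a=1$ and planar graphs have $a\le3$.

### C. Exponents for Arbitrary Load

Let $\mathcal B=\{x\ge0:\sum_{e\ni v}x_e\le m_v\text{ for all }v\}$, and put

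$$\Gamma_1=\max_{x\in\mathcal B,\ x_e\le T}\ \min_F\theta_Fx(F),\qquad \Gamma^+=\min\{\Gamma_1,\ T\min_F\delta_F\}.$$

A *label* is a pair $(A,B)$ of disjoint link sets with nonempty union $F$. For a positive vector $b$, define

$$\Lambda_{A,B}(\theta)=H_A(\theta)+\theta\,b(B)/T-\Delta n_F\sigma(\theta), \tag{4}$$

with $H_\emptyset=0$. Let $\theta_{A,B}$ be the largest $\theta\ge0$ at which (4) is nonpositive. We set

$$\Gamma(b)=\min_{(A,B)}\theta_{A,B}\,b(F),\qquad \Gamma^-=\sup_{b\in\mathcal B,\ b>0}\Gamma(b).$$

Lowering $b$ cannot lower $\theta_{A,B}$. Hence

$$\Gamma(b')\ge\Gamma(b)\min_e(b'_e/b_e)\quad\text{if }0<b'\le b. \tag{5}$$

## III. Protocol Setup

### A. Deficit-First Generation Protocol

Each link has an integer target $b_e\ge1$. The targets are *admissible* if $\sum_{e\ni v}(b_e+2)\le m_v$ for all $v$, which leaves room for attempts from both ends of each link. A link also keeps an age counter $u_e$ and a deficit counter $z_e$. It starts with no pairs and with $u_e=z_e=b_e$. Each step runs as follows.

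1. Every node attempts generation on an incident link with the largest $z_e/b_e$, breaking ties in a fixed order. Let $g_e\in\{0,1,2\}$ be the number of new pairs on $e$.
2. Each link drops expired pairs, then drops its oldest pairs until at most $b_e$ remain.
3. The counters are updated in the order shown:
$$u_e\leftarrow\max\{u_e+b_e/\tau-g_e,\,0\},\qquad z_e\leftarrow\max\{z_e-g_e,\,u_e\}.$$
4. If the scheduler *releases* a request, $z_e$ increases by one on its route. A released request completes as soon as all its links hold a pair, and it takes the oldest ones.

If request $k-1$ completed at time $t_{k-1}$, with $t_0=0$, request $k$ is released at

$$r_k=\max\{k\Delta,\ t_{k-1}+\Delta-\xi_k\},$$

where the $\xi_k$ are independent Bernoulli variables of mean $M^{-2}$. Requests are thus released on submission unless the network is behind schedule, in which case it catches up gradually. Time spent awaiting release counts toward latency.

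### B. Adapting the Targets

*Local adaptation.* After every submission, each link estimates $\lambda_e$ by the fraction of submitted requests that have used it. Links not yet requested are ignored. By solving (2) and exchanging the results with its neighbors, link $e=\{v,v'\}$ obtains an estimate $\hat b_e$ of

$$b^*_e=\frac1{\theta_e}\min\Big\{\frac{m_v}{s_v},\ \frac{m_{v'}}{s_{v'}},\ T\delta_e\Big\}. \tag{6}$$

It keeps its target while $2\le\hat b_e-b_e\le5$. Otherwise it restarts with $b_e=\lfloor\hat b_e\rfloor-3$, or stays idle if this is below one. Since $\hat b\in\mathcal B$, the active links always respect the memory constraint.

*Central adaptation.* For heavier loads, the scheduler evaluates $\Gamma(b)$ for every admissible $b$ under the empirical route distribution. It restarts the links with a maximizer whenever the current vector scores more than one below the maximum. We make no efficiency claim for this search.

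## IV. Results and Discussion

### A. Optimal Latency

**Theorem 1.** *Suppose $p\le1/5$ and $\Delta p\ge3a/2$. For any traffic matrix and all sufficiently large $M$, every protocol satisfies*

$$\underline L\ge e^{-\Gamma^*}/(CM),$$

*and deficit-first generation with local adaptation satisfies*

$$\overline L\le M^Ce^{-\Gamma^*}.$$

No relation between $m$ and $\tau$ is required. The default values $p=0.01$, $\Delta=500$ of [2] meet the hypothesis on every planar network. The bottleneck values $p\in\{0.01,0.1\}$, $\Delta=200$ meet it on every tree.

**Theorem 2.** *Assume only (1). For all sufficiently large $M$, every protocol satisfies $\underline L\ge e^{-\Gamma^+}/(CM)$, and deficit-first generation with central adaptation satisfies $\overline L\le M^Ce^{-\Gamma^-}$. Always $\Gamma^-\ge cM$ and $\Gamma^+\le CM$. Moreover, $\Gamma^-\ge\Gamma^+$, so that the bounds match up to a polynomial factor, if $T\ge Cm$ or if all requests use the same route.*

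The next three subsections prove both theorems.

### B. A Limit for All Protocols

**Lemma 1.** *Under (1), every protocol has $\underline L\ge e^{-\Gamma^+}/(CM)$.*

*Proof.* Fix $F$. Let $S_i$ count the successful coins of its $n_F$ nodes in the $i$th request interval, and put $Z_i=|P_i\cap F|-S_i$. These variables are bounded and i.i.d., and $\mathbb Ee^{\theta_FZ_i}=1$. We use the classical Cramér–Lundberg estimate

$$\Pr[Z_1+\dots+Z_n>y\text{ for some }n\le C(y+1)]\ge ce^{-\theta_Fy},\qquad y\ge0. \tag{7}$$

To verify it, tilt each increment by $e^{\theta_FZ_i}$. The tilted mean is positive, so Wald's identity and Markov's inequality show that the walk passes $y$ within $C(y+1)$ increments with tilted probability at least $1/2$. At passage the walk is at most $y+|E|$. Undoing the tilt gives (7).

Now condition on the history through step $j\Delta$.

Suppose first that $\Gamma^+=\Gamma_1$. Let $x_e$ be the smaller of $T$ and the stock on $e$. At most $x_e$ of these pairs can serve later requests with zero latency, since the pairs expire within $T$ intervals. As $x\in\mathcal B$ and $x_e\le T$, some $F$ has $\theta_Fx(F)\le\Gamma_1$. Only nodes touching $F$ can create pairs on $F$. So if the next $n$ requests all have zero latency, then

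$$Z_{j+1}+\dots+Z_{j+n}\le x(F).$$

By (7), one of the next $O(M)$ requests is delayed with probability at least $ce^{-\Gamma^+}$.

Otherwise $\Gamma^+=T\delta_F<\Gamma_1=O(m)$ for some $F$, so $T=O(M)$. Requests after number $j+T$ can use only pairs created after step $j\Delta$. If requests $j+T+1,\dots,j+T+n$ have zero latency, then

$$Z_{j+T+1}+\dots+Z_{j+T+n}\le y:=S_{j+1}+\dots+S_{j+T}.$$

Here $y=O(M)$ is independent of the left side. By (7), one of the next $O(M)$ requests is delayed with probability at least

$$c\,\mathbb Ee^{-\theta_Fy}=ce^{-T\Delta n_F\sigma(\theta_F)}=ce^{-\Gamma^+}.$$

In both cases, each block of $O(M)$ requests contains a delay with conditional probability at least $ce^{-\Gamma^+}$. The strong law for bounded martingale differences finishes the proof. ∎

### C. Latency with Fixed Targets

We first show that the counters detect every shortage, including those caused by expiry.

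**Lemma 2.** *If a released request is waiting for a pair on $e$, then $z_e\ge b_e$.*

*Proof.* We drop the subscript $e$. Let $x$ be the stock, and let $I$ indicate that a released, uncompleted request uses this link. We prove the invariant

$$b-x\le z+1-I,$$

which holds at a restart and gives the claim when $x=0$ and $I=1$.

Let $\nu$ count the pairs created in the last $\tau$ steps, or since the restart if that is more recent. Summing the updates of $u$ over this period gives $u\ge b-\nu$. Because the oldest pairs always leave first, stage 2 leaves $\min\{x+g,b,\nu\}$ pairs. With primes denoting updated values,

$$b-x'=\max\{b-x-g,\,0,\,b-\nu\}\le\max\{z+1-I-g,\,u'\}\le z'+1-I.$$

A release raises both $z$ and $I$ by one. A completion lowers both $x$ and $I$ by one. Both preserve the invariant. ∎

For the rest of this subsection, fix admissible targets with $\Gamma(b)\ge cM$. The label $(\{e\},\emptyset)$ gives $\theta_eb_e\ge\Gamma(b)$. The label $(\emptyset,\{e\})$ has a positive root only if $b_e/\tau<2p$. Together with $b_e=O(m)$, this shows that every $b_e$, and $\Gamma(b)$ itself, is of order $M$.

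Put $\Gamma=(1-1/M)\Gamma(b)$, $b_-=\min_eb_e$, $b_+=b(E)$ and $J=2\Delta$, and define

$$D=\frac{2b_+}{\Gamma}\ln M,\qquad K=D+3J,\qquad \eta=\frac{D+K+2J}{b_-^2},\qquad y_0=2\eta b_+.$$

Then $y_0=O(M^{-1}\ln M)$. For each label, let

$$w_{A,B}=z(A)+u(B)+K|B|+\eta\,b(F)^2,\qquad Y_{A,B}=w_{A,B}/b(F).$$

Let $Y$ be the maximum of $y_0$ and all $Y_{A,B}$. We call a label *leading* if $Y_{A,B}\ge Y-D/b_+$. The terms in $K$ and $\eta$ are chosen so that a leading label evolves as a random walk.

**Lemma 3.** *Suppose $(A,B)$ is leading. Over the next $n\le\Delta$ steps, up to any release, $w_{A,B}$ changes by exactly $n\,b(B)/\tau-S$, where $S$ counts the successful coins of the nodes touching $F$.*

*Proof.* The quantity $f(A,B)=w_{A,B}-Yb(F)$ is nonpositive for every label, and we set $f(\emptyset,\emptyset)=0$. For a leading label $f\ge-D$, so no modification of it raises $f$ by more than $D$.

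Put $y=Y-2\eta b(F)\ge0$. Let $h_e=z_e$ for $e\in A$ and $h_e=u_e$ for $e\in B$. Three modifications give three inequalities.

- Removing $e$ from $F$ gives $h_e\ge yb_e+\eta b_e^2-D-K\ge yb_e+2J$.
- Adding $e'\notin F$ to $A$ gives $z_{e'}\le yb_{e'}-\eta b_{e'}^2+D\le yb_{e'}-2J$.
- Moving $e$ from $A$ to $B$ gives $z_e-u_e\ge K-D=3J$.

Always $z_e\ge u_e$, and each counter moves by at most two per step, hence by at most $J$ in the period considered. Throughout this period, therefore,

$$z_e/b_e>y>z_{e'}/b_{e'}\qquad(e\in F,\ e'\notin F).$$

So every node touching $F$ attempts a link of $F$. Also $u_e>0$ on $B$ and $z_e>u_e$ on $A$, so the maxima in stage 3 are attained by their first arguments for these counters. Summing the updates proves the claim. ∎

**Lemma 4.** *For large $M$, these fixed targets give $\overline L\le M^Ce^{-\Gamma(b)}$ from any reachable state.*

*Proof.* Define

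$$\omega=e^{\Gamma(y_0-1)}\le M^Ce^{-\Gamma(b)},\qquad W=\omega+\sum_{(A,B)}e^{\Gamma(Y_{A,B}-1)}.$$

*Drift of $W$.* Fix a label and put $\theta=\Gamma/b(F)$. The function $\Lambda_{A,B}$ is nonpositive at $0$ and at $\theta/(1-1/M)$, and the latter point lies in a fixed interval $[c,C]$. Its second derivative on $[0,C]$ is bounded below by a positive constant, because that of $-\sigma$ is. Hence $\Lambda_{A,B}(\theta)\le-c/M$.

A release adds $|P\cap A|$ to $w_{A,B}$. With fixed targets, the route has no influence before release and is independent of the state. By Lemma 3, $\Delta$ steps followed by a release multiply a leading term of $W$ in expectation by $e^{\Lambda_{A,B}(\theta)}$. One step without a release multiplies it in expectation by

$$e^{(\Lambda_{A,B}(\theta)-H_A(\theta))/\Delta}\le e^{-c/M}.$$

Each nonleading term is at most $e^{-\Gamma D/b_+}W=M^{-2}W$. It grows by at most a constant factor in either transition, and there are fewer than $3^{|E|}$ such terms. Both transitions therefore satisfy

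$$\mathbb E\,W'\le(1-c/M)W+\omega. \tag{8}$$

The gap $r_k-t_{k-1}$ equals $\Delta$, except with probability at most $M^{-2}$, when it equals $\Delta-1$. In the exceptional case $W$ grows by at most a constant factor. So (8), with a smaller $c$, also holds from $t_{k-1}$ to $r_k$.

*Accounting for delay.* While request $k$ is released, let $\ell$ be the current time minus $k\Delta$. Put

$$U=(W+1)e^{\ell/M^2}.$$

If the request is waiting, Lemma 2 and a label $(\{e\},\emptyset)$ give $W\ge1$. Since $\omega$ is exponentially small, (8) then gives $\mathbb EU'\le(1-c/M)U$ for the next step. Thus the wait ends almost surely. By optional stopping, the expected value of $U$ at $t_k$ is at most its value at $r_k$.

At release, $\ell=\max\{\ell_{k-1}-\xi_k,0\}$. Write $U_k$ for the value of $U$ at $t_k$, and let $W$ now denote its value at $t_{k-1}$. If $\ell_{k-1}>0$, then conditionally on the state at $t_{k-1}$,

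$$\mathbb EU_k\le e^{\ell_{k-1}/M^2}\Big[(1-c/M)W+\omega+1-\tfrac12M^{-4}\Big]\le(1-M^{-5})U_{k-1}.$$

If $\ell_{k-1}=0$, then $\mathbb EU_k\le(1-c/M)W+\omega+1$. In both cases $\Phi_k=U_k-1$ obeys

$$\mathbb E[\Phi_k\mid\text{state at }t_{k-1}]\le(1-M^{-5})\Phi_{k-1}+\omega. \tag{9}$$

*Long-run average.* The counters, the ages of the stored pairs and $\ell_k$, sampled at completions, form a countable Markov chain. The function $\Phi\ge0$ has finite sublevel sets. By Foster's criterion and the ergodic theorem [13], a chain satisfying (9) almost surely enters a positive recurrent class, and its long-run average of $\Phi$ is at most $M^5\omega$. Since $\ell_k\le M^2\Phi_k$, we obtain $\overline L\le M^7\omega$. ∎

### D. Optimality of the Adapted Targets

We note that Lemma 4 also applies to an adaptive run whose targets change only finitely often. There are countably many choices of a target vector, a starting time and a starting state. Each defines a fixed-target process driven by the same coins and routes, and almost surely all of these processes obey the lemma. The adaptive run eventually coincides with one of them.

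*Proof of Theorem 1.* Condition (1) holds because $\lambda(F)\le|F|\le a(n_F-1)$. For any $x\in\mathcal B$ and any node $v$, some link $e\ni v$ has $\theta_ex_e\le m_v/s_v$. Hence $\Gamma^+\le\Gamma^*$, and Lemma 1 gives the lower bound.

For the upper bound we show that $\Gamma(b^*)\ge\Gamma^*$. We have $H_{\{e\}}(\theta)\le\theta$ and $\sigma(\theta)\ge p(1-e^{-\theta})$. Therefore

$$2\Delta\sigma(2.8a)\ge3a(1-e^{-2.8})>2.8a,$$

which implies $\theta_e\ge2.8a$ for every link.

Fix a label, and put $\vartheta=(\sum_{e\in F}1/\theta_e)^{-1}$ and $\rho_e=\vartheta/\theta_e$. The $\rho_e$ sum to one over $F$. Hölder's inequality gives $H_A(\vartheta)\le\sum_{e\in A}\rho_e\delta_e$, and (6) gives $\vartheta b_e^*/T\le\rho_e\delta_e$. Thus

$$\Lambda_{A,B}(\vartheta)\le\sum_{e\in F}\rho_e\delta_e-\Delta n_F\sigma(\vartheta). \tag{10}$$

If $|F|=1$, the right side is zero by (2). Otherwise $n_F\ge3$, and

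$$\vartheta\ge\frac{2.8a}{|F|}\ge x:=\frac{2.8}{n_F-1},\qquad 0<x\le1.4.$$

Using $x/(1-e^{-x})\le1+x/2+x^2/12$, we get

$$\frac{n_F\,\sigma(\vartheta)}{p}\ge n_F(1-e^{-x})\ge\frac{x+2.8}{1+x/2+x^2/12}\ge2.24.$$

The last inequality rearranges to $0.12x+\frac{2.24}{12}x^2\le0.56$, which holds on $[0,1.4]$. On the other hand, $p\le1/5$ gives $\delta_e\le-2\Delta\ln(1-p)\le2.24\Delta p$. So the right side of (10) is nonpositive, and $\theta_{A,B}\ge\vartheta$. It follows that

$$\theta_{A,B}\,b^*(F)\ge\sum_{e\in F}\rho_e\theta_eb_e^*\ge\Gamma^*.$$

Finally, $\hat b\to b^*$ almost surely. Once $\hat b_e$ stays within $1/2$ of $b_e^*$, link $e$ restarts at most once more. The final targets satisfy $b^*_e-5\le b_e\le b^*_e-2$. Since $\Gamma^*$ and all $b_e^*$ are of order $M$, (5) gives $\Gamma(b)\ge\Gamma^*-O(1)$. Lemma 4 completes the proof. ∎

*Proof of Theorem 2.* The lower bound is Lemma 1, and $\Gamma^+\le\Gamma_1=O(M)$.

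Write $\Lambda_F=H_F-\Delta n_F\sigma$, and choose a constant $\theta>0$ with $\Lambda_F(\theta)<0$ for all $F$. For $b_e=\varepsilon M$ we have $\Lambda_{A,B}(\theta)\le\Lambda_F(\theta)+\theta\varepsilon|E|$. For a small constant $\varepsilon$ this is negative and $b\in\mathcal B$. Hence $\Gamma^-\ge cM$.

Take $b$ with $\Gamma(b)\ge\Gamma^--1$. Its entries are of order $M$, as in Section IV-C. By (5), the admissible vector $\lfloor b_e\rfloor-2$ scores at least $\Gamma^--O(1)$. There are finitely many admissible vectors, and their scores are continuous in the route distribution, so the empirical scores converge. Once they all stay within $1/4$ of their limits, the scheduler switches at most once more. Its final choice scores within one of the best, and Lemma 4 gives the upper bound.

If all requests use one route, then $H_A(\theta)=\theta|A|$. A vector $b$ attaining $\Gamma_1$ has $b_e\le T$, so $\Lambda_{A,B}\le\Lambda_F$. Thus $\Gamma(b)\ge\Gamma_1\ge\Gamma^+$.

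For general traffic, let $b$ attain $\Gamma_0=\max_{x\in\mathcal B}\min_F\theta_Fx(F)$. This value is of order $m$ and is at least $\Gamma^+$. For each label, $\theta=\Gamma_0/b(F)$ lies in $[c,\theta_F]$, so labels with $B=\emptyset$ satisfy $\Lambda_{A,B}(\theta)\le0$. If $B\ne\emptyset$, its links are requested with positive probability, so $H_F-H_A\ge c'$ on this interval for a constant $c'>0$. Hence

$$\Lambda_{A,B}(\theta)\le\Lambda_F(\theta)-c'+\Gamma_0/T\le0$$

whenever $T\ge Cm$. In that case $\Gamma(b)\ge\Gamma_0\ge\Gamma^+$. ∎

### E. Comparison with Probability Tables

Call a protocol *table-driven* if it behaves as follows. While no request waits, each node independently draws a link, or idles, according to a probability table. Tables change only at completions, as a function of past routes and of the links that past requests found missing. The update rules of [2] and [3], run in our model, have this form.

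**Proposition 1.** *Every table-driven protocol has*

$$\underline L\ge\frac{\min_e\lambda_e}{T+1}\,(1-p)^{\tau N/|E|}.$$

*Proof.* Consider requests $j,\dots,j+T$, and condition on the history through step $j\Delta$. Suppose request $j$ was not delayed. Condition also on the routes of requests $j+1,\dots,j+T-1$. These determine the tables that will be used in the next $\tau$ steps if no delay occurs.

Over those steps, the table entries for links of $E$ sum to at most $\tau N$. So for some link $e$ they sum to at most $\tau N/|E|$. Since $1-pq\ge(1-p)^q$ for $q\in[0,1]$, draws from these tables produce no success on $e$ with probability at least $(1-p)^{\tau N/|E|}$.

Independently, request $j+T$ uses $e$ with probability $\lambda_e$. If both events occur, then either an earlier request in the block is delayed, or request $j+T$ finds $e$ empty. Averaging over blocks as in Lemma 1 gives the bound. ∎

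Suppose the hypotheses of Theorem 1 hold and lifetime is the limiting term in (3). Then $\Gamma^*\ge2p\tau(1-e^{-2.8})$, and our exponent is at least $0.84\,\bar d$ times that of any table-driven protocol, where $\bar d=2|E|/N$ is the average degree. This factor exceeds one on every connected network with at least two links.

### F. Single-Bottleneck Topology

The network of [2] has two adjacent hubs with three leaves each. We consider requests between leaves on opposite sides. Kolar et al. observed that leaves can exhaust the memories of the hubs. We now show that this leaves a latency floor which more memory cannot remove.

We use the following features of their protocol. When no request waits, every leaf attempts its only link, a success is stored exactly when both ends have a free memory, and nothing is discarded. When a request waits, at most $\kappa$ pairs at a hub are overwritten per step, with $\kappa$ independent of $m$ and $\tau$.

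**Proposition 2.** *Let every node have $m$ memories, with $p\le0.01$ and $T\ge5m$. Any protocol with these features has $\overline L\ge0.24/(\kappa+0.03)$.*

*Proof.* Assume $\overline L<\infty$, fix a hub, and consider the first $n\Delta$ steps. At most $n\overline L+o(n)$ of them begin with a waiting request, and $n-o(n)$ requests complete. Let $Q$ count the steps that begin with no waiting request and with a free memory at the hub.

Every request needs a bottleneck pair, and only two coins per step can create one. By the martingale strong law,

$$n\le2p(Q+n\overline L)+o(n).$$

A leaf stores no more pairs than its hub, so it has a free memory in each of the $Q$ steps. In such a step the hub stores a leaf pair with probability at least

$$\big(1-(1-p)^3\big)(1-p)^2\ge2.88p.$$

Of these leaf pairs, at most $n$ are consumed, at most $mn/T$ expire, and at most $\kappa n\overline L+o(n)$ are overwritten. At most $m$ remain. Thus

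$$2.88pQ\le n(1+m/T+\kappa\overline L)+o(n).$$

Eliminating $Q$ gives $1.44(1-2p\overline L)\le1.2+\kappa\overline L$, which implies the claim. ∎

*1) Equal Memory Allocation:* Take $p=0.01$ and $\Delta=200$, as in [2], with uniform traffic across the bottleneck. Solving (2) gives $\theta_e=\delta_e\approx3.94$ on the bottleneck, and $\theta_e\approx5.08$, $\delta_e\approx4.00$ on each leaf link. Hence $s_v\approx0.844$ at a hub and $s_v\approx0.197$ at a leaf, so

$$\Gamma^*\approx\min\{1.18\,m,\ 0.0197\,\tau\}.$$

Table I compares the protocols. In both regimes the ratio of our latency to that of [2] tends to zero exponentially. The reduction therefore exceeds any fixed percentage once $M$ is large.

**Table I.** Mean latency on the bottleneck network, with polynomial factors omitted.

| Regime | Rule of [2] | Deficit-first (optimal) |
|---|---|---|
| $\tau\le60m$ | at least $e^{-0.0115\tau}$ | $e^{-0.0197\tau}$ |
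| $\tau\ge1000m$ | at least a positive constant | $e^{-1.18m}$ |

*2) Quantum Memory Allocation:* Theorem 1 also settles, at the level of the exponent, the allocation question raised in [2]. An exponent $\Gamma\le T\min_e\delta_e$ is attainable exactly when $m_v\ge\Gamma s_v$ at every node. A fixed budget is therefore best divided in proportion to $s_v$, which here means about $4.3$ memories at a hub for each one at a leaf. Additional memory never lowers $\Gamma^*$. The harm from extra leaf memories reported in [2] is thus a property of that protocol and can be avoided.

## V. Conclusion

We determined the optimal mean latency of continuous entanglement generation, up to a polynomial factor, for every traffic matrix and every ratio of memory size to lifetime when $p\le1/5$ and $\Delta p\ge3a/2$. A local protocol with two counters per link attains it without prior knowledge of the traffic. At heavier loads we found the optimal exponent for long lifetimes and for identical requests.

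Some limitations remain. When heavy load, random requests and short lifetimes occur together, our bounds on the exponent agree only up to a network-dependent constant. The polynomial factors also depend on the network and are not optimized, so we claim no numerical improvement at small sizes such as five memories per node. Adaptive routing, swapping ahead of requests, probabilistic swapping and fidelity lie outside the model and are left for future work.
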